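\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{Repeated reports and uniform gains\\under symmetric constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Agents with continuous, strictly single-peaked preferences share a fixed total, and the feasible allocations form a convex set that is invariant under permutations. Chen (2026) proved that, with at most six agents and a compact feasible set, uniform gains is the only efficient, symmetric, and individually strategy-proof rule. We give a short, self-contained proof. It examines a counterexample in which as many agents as possible repeat a report with the highest or the lowest peak. This choice replaces the population-by-population identification of endpoint configurations in the original proof. It also yields Chen's characterization under own-coordinate peak-onlyness, for any number of agents and any closed feasible set. In both results, symmetry can be weakened to equal treatment of equals.
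\end{abstract}

\section{Introduction}\label{sec:intro}

Why do efficiency, symmetry, and individual incentives leave room for only one way to divide a resource? In the classical division problem, the answer rests on a simple fact: an efficient allocation puts all agents on the same side of their peaks. Under joint constraints on the shares this fact is lost. An agent may then face a gap in the set of shares she can obtain, and her share may depend on how she compares the two ends of the gap.

\citet{chen26} showed that the uniform-gains rule is nevertheless characterized by these axioms on symmetric convex feasible sets in two cases. The first theorem of that paper assumes that an agent's share depends on her own report only through its peak. The second and much harder theorem drops this assumption when there are at most six agents and the feasible set is compact. Its proof classifies profiles by the numbers of agents whose peaks are at the two endpoints of the share interval. The classes are identified in turn, with three appendices of supporting arguments.

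We prove both theorems in a few pages. The main change is to count agents who repeat \emph{any} report whose peak is the highest, or the lowest, in the profile. Take a counterexample in which these two blocks of agents are as large as possible. An agent outside the blocks can join either of them, and the resulting profile is not a counterexample. She therefore receives her uniform-gains share, unless that share is her peak and her peak lies in a gap. This already proves the first theorem.

To exclude gaps, one moves the peaks of the low block close to the share it should receive. When only endpoint reports are counted, the move leads to a class of profiles not yet identified. With blocks, it leads to a profile with the same block sizes, so the maximal choice still applies. We also show at the outset, for every population, that the rule is determined whenever some feasible allocation lies below the vector of peaks. These two observations supply all the deviations that the argument needs. The bound of six agents enters only in Section~\ref{sub:finish}.

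\subsection{Related literature}

\citet{sprumont91} characterized the uniform rule in the classical problem, and \citet{ching94} weakened anonymity to equal treatment of equals. The device of letting agents copy an extreme report one at a time comes from Ching's proof. The use of an agent's set of attainable shares is standard; see \citet{bp90}. \citet{moulin17} defined uniform gains, established its efficiency and incentive properties, and characterized it in symmetric division problems using continuity and a group incentive condition.

The closest work is \citet{chen26}, to which both theorems are due. We assume none of its results, but we use several of its ideas. Lemmas~\ref{lem:U}--\ref{lem:align}, and the comparisons in Claims~\ref{cl:gap} and~\ref{cl:single}, adapt arguments from its Appendix~B. Claim~\ref{cl:pair} condenses the plan of its Appendix~C, from which we take the comparison allocations, the quadratic--linear preferences, and the passage to a limit. The surplus-averse report in our last step also appears there. What is new is the maximal choice of blocks, the direct proof of Lemma~\ref{lem:onesided} for all populations, and the shorter deductions they permit. In particular, we need no counterpart to the analysis of three identical low reports in Chen's Appendix~D. Unbounded sets, shares at the ends of the interval, and equal peaks need no separate treatment.

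\section{The allocation problem}\label{sec:model}

Let $N=\{1,\ldots,n\}$, with $n\geq2$. A \emph{feasible set} is a nonempty closed convex set $X\subseteq\R^n$ that is invariant under permutations of the coordinates and on which $\sum_i x_i$ is constant. Translating all shares and preferences, we take this constant to be zero. Then $0\in X$, as the average of the permutations of any feasible vector. We shall often use the following fact:
\begin{equation}\label{eq:transfer}
\text{if $x\in X$ and $0\leq\delta\leq x_i-x_j$, then moving $\delta$ from $i$ to $j$ is feasible.}
\end{equation}
Indeed, the result lies on the segment from $x$ to the vector obtained by exchanging $x_i$ and $x_j$.

Let the interval $I$ be the projection of $X$ on a coordinate. Let $\mathcal S$ be the set of all continuous, complete, and transitive preferences on $I$ that increase strictly up to a peak and decrease strictly after it. A \emph{rule} is a map $F:\mathcal S^n\to X$. It is \emph{efficient} if $F(R)$ is never Pareto dominated at $R$ by a point of $X$. It is \emph{strategy-proof} if $F_i(R)\,R_i\,F_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'$. It is \emph{symmetric} if permuting the reports permutes the shares in the same way. Symmetry implies \emph{equal treatment of equals}: $F_i(R)=F_j(R)$ whenever $R_i=R_j$. The rule is \emph{own-coordinate peak-only} if $F_i(R)=F_i(R_i',R_{-i})$ whenever $R_i$ and $R_i'$ have the same peak.

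Given the vector of peaks $p$, consider the allocations $y\in X$ in which every $y_i$ lies between $0$ and $p_i$, and call $|y_i|$ the \emph{gain} of agent $i$. The \emph{uniform-gains rule} $U$ chooses the one whose gains, listed in increasing order, are lexicographically largest. Here and below, ``between'' includes the endpoints.

\section{Characterization}\label{sec:results}

\begin{theorem}\label{thm:ocpo}
For every $n\geq2$ and every feasible set, a rule is efficient, symmetric, strategy-proof, and own-coordinate peak-only if and only if it is $U$.
\end{theorem}

\begin{theorem}\label{thm:six}
For $2\leq n\leq6$ and every compact feasible set, a rule is efficient, symmetric, and strategy-proof if and only if it is $U$.
\end{theorem}

These are Theorems~1 and~2 of \citet{chen26}. Our proofs show that both remain true with equal treatment of equals in place of symmetry.

\section{How repeated reports identify the allocation}\label{sec:blocks}

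From now on, $F$ is efficient and strategy-proof and treats equals equally. A \emph{counterexample} is a profile $R$ with $F(R)\neq U(R)$. At the profile under discussion, $p$ is the vector of peaks, and we write
\begin{gather*}
x=F(R),\qquad u=U(R),\qquad a=\min_i u_i,\qquad t=\max_i u_i,\\
N^-=\{i:p_i<u_i\},\qquad M=\{i:p_i=u_i\},\qquad N^+=\{i:p_i>u_i\}.
\end{gather*}
For $J\subseteq N$, the notation $y_J\gneq p_J$ means that $y_i\geq p_i$ for all $i\in J$, with at least one strict inequality. Reflecting the feasible set, the preferences, and the rule about zero preserves our assumptions and exchanges $N^-$ with $N^+$. We use the mirror images of our statements without further proof.

\subsection{The benchmark allocation}

The first lemma collects the facts we need about $U$ and gives the ``if'' part of both theorems. Its elementary proof is in Appendix~\ref{app:U}.

\begin{lemma}\label{lem:U}
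The rule $U$ is well defined, efficient, symmetric, and strategy-proof, and it depends only on the peaks. At every profile:
\begin{enumerate}
\item[(a)] $u_i=\med\{a,p_i,t\}$ for all $i$. Thus $N^-=\{i:p_i<a\}$ and $N^+=\{i:p_i>t\}$.
\item[(b)] If an agent in $N^-$ moves her peak to any point at most $a$, then $u$ is unchanged.
\item[(c)] The share $u_i$ lies between $p_i$ and any share that $i$ can obtain from $U$ by changing her report.
\item[(d)] If $N^-\neq\varnothing$, there are weights $w_i\in[0,1]$, equal to $1$ on $N^-$ and to $0$ on $N^+$, such that
\begin{equation}\label{eq:support}
\sum_{i\in N}w_i(y_i-u_i)\geq0\qquad\text{for all }y\in X.
\end{equation}
In particular, if $y\leq p$ for some $y\in X$, then $N^-=\varnothing$.
\end{enumerate}
\end{lemma}

\subsection{Attainable shares}

An \emph{offer} to agent $i$ is a share $F_i(R_i',R_{-i})$ with $R_i'\in\mathcal S$. Her offers do not depend on her own report, and by strategy-proofness she receives a best one. She has a \emph{surplus} if $x_i>p_i$ and a \emph{shortage} if $x_i<p_i$.

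Call a preference with peak $q$ \emph{left-leaning} if it is represented by a loss function that equals $(q-z)^2$ at shares $z$ just below $q$ and $z-q$ at shares just above $q$. This form matters only in Claim~\ref{cl:pair}.

\begin{lemma}\label{lem:offers}
The following hold at every profile.
\begin{enumerate}
\item[(a)] If $i$ has a surplus and $j$ has a shortage, then $p_i<x_i\leq x_j<p_j$.
\item[(b)] Let $x_i\neq p_i$. If $i$ has an offer at least $p_i$, some left-leaning report with peak $p_i$ gives her a surplus. If she has an offer at most $p_i$, some such report gives her a shortage.
\item[(c)] An agent in $N^-$ has no shortage. If she has a surplus, she receives her smallest offer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x_i>x_j$, a small transfer from $i$ to $j$ is feasible by~\eqref{eq:transfer} and benefits both.

(b) By continuity, $i$ strictly prefers all shares within some distance $\delta>0$ of $p_i$ to $x_i$. None of them is an offer. Define a loss function by the left-leaning formula within distance $\delta/2$ of $p_i$, and extend it linearly on each side. If the extension is steep enough on the unwanted side, every offer on that side is worse than the given offer.

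(c) Suppose that $j\in N^-$ has a shortage. Then $x_j<a$, so by~(a) every agent with a surplus receives less than $a$. Hence $x_i<a$ on $N^-$ and $x_i\leq p_i$ on $M$, contrary to~\eqref{eq:support}. Now let $j\in N^-$ have a surplus. She has no offer in $[p_j,x_j)$, by strategy-proofness. She has none below $p_j$, since (b) would then give her a shortage at the same peaks.
\end{proof}

A \emph{$J$-variant} of a profile is obtained by giving some members of $J$, possibly none, new left-leaning reports with the same peaks as before. This does not change $u$, and a $J$-variant of a $J$-variant is again a $J$-variant.

\begin{lemma}\label{lem:align}
Suppose that $x_J\neq p_J$. If at every $J$-variant each $i\in J$ has an offer at least $p_i$, then $F_J\gneq p_J$ at some $J$-variant. If at every $J$-variant each $i\in J$ has an offer at most $p_i$, then $F_J\lneq p_J$ at some $J$-variant.
\end{lemma}

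\begin{proof}
Among the members of $J$ who miss their peak at some $J$-variant, let $i$ have the highest peak. By Lemma~\ref{lem:offers}(b), she has a surplus at some $J$-variant. There, the members of $J$ with higher peaks receive their peaks, by the choice of $i$. The others have no shortage, by Lemma~\ref{lem:offers}(a). For the second statement, start from the lowest peak.
\end{proof}

\subsection{Copying an extreme report}

A \emph{top block} of a profile is a nonempty set of agents who report one and the same preference, with peak $\max_i p_i$. It need not contain every agent who makes that report. A \emph{bottom block} is defined in the same way with $\min_i p_i$. Both $x$ and $u$ are constant on a block $B$, and we write $x_B$ and $u_B$ for the common values.

\begin{lemma}\label{lem:copy}
Let $H$ be a top block and let $i\notin H$. Suppose that the profile at which $i$ copies the report of $H$ is not a counterexample. If $i\in N^+$, then $x_i=u_i$. If $i\in M$, then copying gives her at least $p_i$.
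\end{lemma}

\begin{proof}
Let $i\in N^+$. By Lemma~\ref{lem:U}(b), after copying she is still in $N^+$ and receives $u_i$, a shortage. By Lemma~\ref{lem:offers}(c), $u_i$ is her largest offer. Since $u_i<p_i$, it is also her best offer at the original profile. For $i\in M$, Lemma~\ref{lem:U}(c) at the new profile puts her share between $\max_jp_j$ and $p_i$.
\end{proof}

\begin{lemma}\label{lem:onesided}
At every counterexample, both $N^-$ and $N^+$ are nonempty.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $N^-$. Among the counterexamples with $N^-=\varnothing$, take one with a top block $H$ of largest size, and put $J=M\setminus H$. Suppose that, at a $J$-variant, an agent outside $H$ copies $H$. The peaks still lie weakly above $u$, so $N^-$ remains empty by Lemma~\ref{lem:U}(d). The top block has grown, so the new profile is not a counterexample. By Lemma~\ref{lem:copy}, at every $J$-variant each $i\in N^+\setminus H$ receives $u_i$ and each $i\in J$ has an offer at least $p_i$.

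If $x_J=p_J$, the fixed total gives $x=u$. So $x_J\neq p_J$, and Lemma~\ref{lem:align} gives a $J$-variant with $F_J\gneq p_J$. There $F_H<u_H$, so $u$ Pareto dominates the allocation, a contradiction.
\end{proof}

\subsection{Maximal counterexamples}

Suppose that $F\neq U$. Let $h$ be the largest size of a block, top or bottom, at any counterexample. After a reflection, we may assume that a top block attains it. Let $\ell\leq h$ be the largest size of a bottom block at a counterexample that has a top block of size $h$. Call a counterexample \emph{maximal} if it has a bottom block $L$ of size $\ell$ and a top block $H$ of size $h$. By Lemmas~\ref{lem:U}(a) and~\ref{lem:onesided}, we then have $L\subseteq N^-$ and $H\subseteq N^+$.

Lemma~\ref{lem:copy} and its mirror image give two facts. They hold whether or not the profile is a counterexample.
\begin{enumerate}
\item[(H)] If a profile has a top block $H$ of size $h$, then each $i\in N^+\setminus H$ receives $u_i$, and each $i\in M\setminus H$ obtains at least $p_i$ by copying $H$.
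\item[(L)] If it also has a bottom block $L$ of size $\ell$, with $L\subseteq N^-$ and $H\subseteq N^+$, then each $i\in N^-\setminus L$ receives $u_i$, and each $i\in M$ obtains at most $p_i$ by copying $L$.
\end{enumerate}
From here on, a \emph{variant} is an $M$-variant.

\begin{claim}\label{cl:gap}
At a maximal counterexample, $x_M\neq p_M$, and $F_L<a$ at some variant.
\end{claim}

\begin{proof}
At every variant, $F$ agrees with $u$ outside $L\cup M\cup H$. If $F_M\geq p_M$ and $F_L\geq a$ at a variant, then $F_H\leq t$. Each $u_i$ then lies between $p_i$ and $F_i$, so efficiency forces $F=u$ there.

If $x_M=p_M$, then \eqref{eq:support} gives $x_L\geq a$ and hence $x=u$, which is false. So $x_M\neq p_M$. By (H) and Lemma~\ref{lem:align}, some variant has $F_M\gneq p_M$. There $F\neq u$, and therefore $F_L<a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocpo}]
If $F\neq U$, Claim~\ref{cl:gap} gives an agent in $M$ who misses her peak. By (H) and (L), she has offers on both sides of it. By Lemma~\ref{lem:offers}(b), one report with that peak gives her a surplus and another gives her a shortage. Thus $F$ is not own-coordinate peak-only.
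\end{proof}

\section{Characterization without peak-onlyness}\label{sec:six}

We continue to suppose that $F\neq U$, and we now let $X$ be compact. The next two claims hold for every $n$.

\subsection{One low report}

\begin{claim}\label{cl:single}
We have $\ell\geq2$.
\end{claim}

\begin{proof}
Suppose that $\ell=1$, so that every counterexample with a top block of size $h$ is maximal. Choose one with $|N^-|$ as small as possible, and say $L=\{1\}$. At any variant, let agent~$1$ move her peak to $a$. This leaves $u$ and $H$ unchanged and removes her from $N^-$, so the new profile is not a counterexample. Hence $a$ is an offer to her, and $F_1\leq a$ at every variant.

Put $J=\{i\in M:w_i>0\}$. By \eqref{eq:support} and (L), every variant satisfies
\[
(F_1-a)+\sum_{i\in J}w_i(F_i-p_i)\geq0.
\]
Claim~\ref{cl:gap} gives a variant with $F_1<a$, and thus with $F_J\neq p_J$. By (L) and Lemma~\ref{lem:align}, another variant has $F_J\lneq p_J$. There $F_1>a$, a contradiction.
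\end{proof}

\subsection{Two low reports}

\begin{claim}\label{cl:pair}
Consider a maximal counterexample with $N^-=L$ and $\ell=2$, and let $k$ have the highest peak in $M$. If $v\in X$ is constant on $L$ and on $H$ and agrees with $u$ outside $L\cup H\cup\{k\}$, then $v_L\geq a$.
\end{claim}

\begin{proof}
Say $L=\{1,2\}$. Suppose that $v_L<a$, and put $\Lambda=(v_k-p_k)/(a-v_L)$. By~\eqref{eq:support}, $w_k\Lambda\geq2$, so $\Lambda\geq2$. For $i\in L\cup M$ and $0<\eps\leq a-v_L$, define
\[
y^{i,\eps}=u-\eps(e_1+e_2)+\Lambda\eps\,e_i-\frac{(\Lambda-2)\eps}{h}\sum_{j\in H}e_j,
\]
where the $e_j$ are the unit vectors. The vector $y^{k,\eps}$ lies on the segment from $u$ to $v$. Since $p_k\geq u_i$, each $y^{i,\eps}$ is obtained from it by a transfer allowed by~\eqref{eq:transfer}. So all these vectors are feasible, and \eqref{eq:support} gives $w_i\geq2/\Lambda$ on $L\cup M$.

Keep the reports of $N^+$ fixed. Write $(T,T',Q)$ for the profile at which agents $1$ and $2$ report $T$ and $T'$ and the agents in $M$ report $Q$. Unless stated otherwise, $T$ and $T'$ have peaks below $a$ and $Q$ has peaks $p_M$. By Lemma~\ref{lem:U}(b), these profiles have the same $u$, $N^-$, $M$, and $N^+$. Fact (H) applies to all of them, and (L) applies when $T=T'$.

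Among the counterexamples of the form $(T,T,Q)$, fix one with as many left-leaning reports in $Q$ as possible. By Claim~\ref{cl:gap}, (L), and Lemma~\ref{lem:align}, we may pass to a variant and assume that $F_M(T,T,Q)\lneq p_M$. By~\eqref{eq:support}, agents $1$ and $2$ then receive some $c>a$. Let $Z_\eps$ be any preference with peak $a-\eps$. By Lemma~\ref{lem:offers}(c), $c$ is the smallest offer to agent~$2$, so
\begin{equation}\label{eq:c}
F_2(T,Z_\eps,Q)\geq c>a.
\end{equation}

\emph{Step 1: with $C=n\Lambda^2$, every $Q'$ with peaks $p_M$ satisfies}
\begin{equation}\label{eq:near}
F_i(Z_\eps,Z_\eps,Q')\geq u_i-C\eps\qquad\text{for all }i\in M.
\end{equation}
At this profile, let any $i\in L\cup M$ move her peak to $y_i^{i,\eps}$. The feasible vector $y^{i,\eps}$ lies weakly below the new peaks. By Lemmas~\ref{lem:U}(d) and~\ref{lem:onesided}, $F=U$ at the new profile. By Lemma~\ref{lem:U}(c), she therefore has an offer in $[u_i,u_i+\Lambda\eps]$. Her peak at $(Z_\eps,Z_\eps,Q')$ is at most $u_i$, so she receives at most $u_i+\Lambda\eps$ there. These upper bounds, \eqref{eq:support}, and $w_i\geq2/\Lambda$ give~\eqref{eq:near}.

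\medskip
\emph{Step 2: for each variant $Q'$ of $Q$ and all sufficiently small $\eps$,}
\begin{equation}\label{eq:floor}
F_1(T,Z_\eps,Q')\geq a-\eps\qquad\text{and}\qquad F_2(T,Z_\eps,Q')\geq a-\eps.
\end{equation}
The second inequality is Lemma~\ref{lem:offers}(c). For the first, consider an agent $i\in M$ at $(Z_\eps,Z_\eps,Q')$. If her report is not left-leaning, she receives $p_i$. Otherwise $p_i$ would not be an offer, and making her report left-leaning would give a counterexample with more such reports than $Q$ has.

If her report is left-leaning, she has an offer in $[p_i-C\eps,p_i]$. Indeed, either she receives $p_i$, or (L) and Lemma~\ref{lem:offers}(b) give a report with the same peak and a shortage, to which \eqref{eq:near} applies. For small $\eps$, this offer has loss at most $C^2\eps^2$, so she receives at most $p_i+C^2\eps^2$.

By \eqref{eq:support} and equal treatment, it follows that
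\[
F_1(Z_\eps,Z_\eps,Q')\geq a-nC^2\eps^2>a-\eps
\]
for small $\eps$. This is a surplus, so by Lemma~\ref{lem:offers}(c) it is the smallest offer to agent~$1$. She receives at least as much when she reports $T$.

\medskip
\emph{Step 3: a Pareto improvement.}
Since $X$ is compact, we can let $\eps\to0$ along a fixed ultrafilter and define
\[
f(R_M)=\lim F(T,Z_\eps,R_M)
\]
for all $R_M\in\mathcal S^M$, with arbitrary peaks. Preferences are continuous, so $f$ is strategy-proof for the agents in $M$, and Lemma~\ref{lem:offers}(b) holds for $f$. Two more properties pass to the limit at each variant of $Q$. An agent in $M$ obtains at least her peak by copying $H$, and an agent in $M$ with a surplus has a lower peak than one with a shortage. The proof of the first statement of Lemma~\ref{lem:align} uses nothing else, so it applies to $f$.

If $f_M(Q)\neq p_M$, that lemma gives a variant $Q'$ with $f_M(Q')\gneq p_M$. If $f_M(Q)=p_M$, put $Q'=Q$ and note that $f_2(Q')>a$ by~\eqref{eq:c}. In either case, \eqref{eq:floor} shows that $f(Q')\geq u$ on $L\cup M$, with strict inequality for some agent $i$. By (H) and the fixed total, $f_H(Q')<t$.

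Since $y^{i,\eps}\to u$, there are arbitrarily small $\eps$ for which $x=F(T,Z_\eps,Q')$ and $y=y^{i,\eps}$ satisfy
\[
x_1,x_2\geq a-\eps,\qquad x_i>y_i,\qquad x_H<y_H.
\]
Take one with $a-\eps$ above the peak of $T$. In passing from $x$ to $y$, agent $i$ and the members of $H$ move strictly toward their peaks without crossing them. The members of $L\setminus\{i\}$ do so weakly. The members of $M\setminus\{i\}$ receive their peaks, and all remaining shares are unchanged. This contradicts efficiency.
\end{proof}

\subsection{Completing the proof}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $n\leq6$ and suppose that $F\neq U$. At a maximal counterexample, $M\neq\varnothing$ and $2\leq\ell\leq h$, by Claims~\ref{cl:gap} and~\ref{cl:single}. Hence $\ell=2$ and $|M|\leq2$.

Suppose that $|M|=1$. If $N^-\neq L$, then counting agents gives $h=2$ and $N^+=H$, and a reflection exchanges the two blocks. So we may assume that $N^-=L$. Claim~\ref{cl:gap} gives a variant with $F_L<a$. By (H), its allocation agrees with $u$ outside $L\cup M\cup H$, contrary to Claim~\ref{cl:pair}.

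Thus every maximal counterexample consists of three pairs: $N^-=L$, $N^+=H$, and $M=\{j,k\}$, say with $p_j\leq p_k$. As $\ell=h$, both Claim~\ref{cl:pair} and its mirror image apply to it. For every $v\in X$ that is constant on $L$ and on $H$, they give
\begin{equation}\label{eq:both}
v_j=p_j\ \Longrightarrow\ v_L\geq u_L,
\qquad\qquad
v_k=p_k\ \Longrightarrow\ v_H\leq u_H.
\end{equation}

By Claim~\ref{cl:gap}, fix a maximal counterexample with $x_L<a$. Then $x_j\neq p_j$ by~\eqref{eq:both}. By continuity of her preference, $j$ has no offer in some interval $[q,p_j]$, where $q<p_j$ and $q$ exceeds the peak of $L$. If she moves her peak to any $r\in[q,p_j]$, Lemma~\ref{lem:U}(c) puts her share under $U$ in $[r,p_j]$. The new profile is therefore a counterexample with the same blocks, and it is maximal. Its uniform-gains allocation $u^r$ thus has $u^r_j=r$ and $u^r_k=p_k$, and \eqref{eq:both} holds with $r$ and $u^r$ in place of $p_j$ and $u$.

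Now let $j$ report a preference with peak $q$ that ranks every share at most $q$ strictly above $p_j$. Let $k$ report any preference with peak $p_k$, and let $v$ be the allocation chosen by $F$. By (L), agent $j$ has an offer at most $q$, so $v_j<p_j$.

Suppose that $v_k>p_k$. By Lemma~\ref{lem:offers}(a), agent $j$ has no shortage, so $r=v_j$ lies in $[q,p_j]$. Then \eqref{eq:both} gives $v_L\geq u^r_L$, and the fixed total gives $v_H<u^r_H$. So $u^r$ Pareto dominates $v$, which is impossible. Hence no report with peak $p_k$ gives $k$ a surplus. By (H) and Lemma~\ref{lem:offers}(b), every such report gives her $v_k=p_k$.

Finally, let $k$ make her original report. Then $j$ has no offer in $[q,p_j]$, so $v_j<q$. Now \eqref{eq:both} gives $v_H\leq u^q_H$, and the fixed total gives $v_L>u^q_L$. So $u^q$ Pareto dominates $v$. This contradiction proves that $F=U$.
\end{proof}

\section{Conclusion}

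Both characterizations follow from the study of a counterexample with maximal blocks. For any population, an agent outside the blocks can depart from uniform gains only through a gap around her peak, and each block has at least two members. With at most six agents, one block is a pair and at most two agents lie outside the blocks, which is enough to exclude the gap. The argument does not settle the question, left open by \citet{chen26}, of seven or more agents.

\appendix

\section{Geometry of uniform gains}\label{app:U}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Let $B$ be the box of vectors $y$ with each $y_i$ between $0$ and $p_i$. The set $X\cap B$ is compact and contains $0$. Maximizing the smallest gain, then the next, and so on, gives a lexicographic maximizer $u$. Its extreme coordinates satisfy $a\leq0\leq t$.

\emph{Part (a).} If $u_i<p_i$, then $u_i\geq0$. If also $u_j>u_i$, a small transfer from $j$ to $i$ stays in $X\cap B$ and raises the smaller of their two gains, a lexicographic improvement. So $u_i<p_i$ implies $u_i=t$. Likewise $u_i>p_i$ implies $u_i=a$.

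\emph{Uniqueness.} Call a vector with sum zero a \emph{truncation} of $p$ if its coordinates are $\med\{a',p_i,t'\}$ for some $a'\leq0\leq t'$. The gains of agents with positive peaks are nondecreasing in $t'$, those of agents with negative peaks are nondecreasing in $-a'$, and the two groups have the same total gain. Hence, of any two truncations, one gives every agent a weakly larger gain. By (a), the maximizer is therefore unique. It follows that $U$ is well defined and symmetric and depends only on the peaks.

\emph{Efficiency.} If every agent weakly prefers $y\in X$ to $u$, then $y\geq u$ on $N^+$, $y=u$ on $M$, and $y\leq u$ on $N^-$. A small step from $u$ toward $y$ stays in $X\cap B$ and raises the gain of every agent whose share changes. So $y=u$.

\emph{Part (b).} Let $p'$ be the new peaks and $u'$ the new allocation. Both $u$ and $u'$ are feasible truncations of $p'$, so each $u_j'$ lies between $u_j$ and $p_j'$. A small step from $u$ toward $u'$ then moves every share weakly toward its original peak. Efficiency gives $u'=u$.

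\emph{Part (c).} There is nothing to prove for $i\in M$. An agent in $N^-$ obtains $a$ from any peak at most $a$, by (b). From a peak $q>a$ she obtains at least $\min\{q,0\}\geq a$. The case of $N^+$ is the mirror image. Strategy-proofness follows from (c).

\emph{Part (d).} If $N^+=\varnothing$, take all weights equal to $1$. Otherwise efficiency rules out a small transfer from $N^-$ to $N^+$, so $u$ is a boundary point of $X$ within the hyperplane of vectors with sum zero. Hence some nonconstant $w\in\R^n$ satisfies~\eqref{eq:support}.

We have $a<t$. Otherwise $u=0$, and for any $y\in X$ the values of $w$ on the permutations of $y$ are nonnegative and sum to zero. They all vanish, and as $w$ is nonconstant, $y$ is constant. Then $I=\{0\}$, contrary to $N^-\neq\varnothing$.

Applying \eqref{eq:support} to $u$ with two coordinates exchanged shows that $u_i<u_j$ implies $w_i\geq w_j$. Let $\alpha$ be the mean of $w$ on $\{i:u_i=a\}$, and let $\tau$ be its mean on $\{i:u_i=t\}$. All weights outside these two sets lie in $[\tau,\alpha]$, and $\alpha>\tau$ because $w$ is nonconstant. Averaging \eqref{eq:support} over the permutations within each of the two sets, we may assume that $w$ equals $\alpha$ on the first and $\tau$ on the second. Since the total is fixed, the weights $(w_i-\tau)/(\alpha-\tau)$ also satisfy~\eqref{eq:support}, and they have the required values. Finally, if $N^-\neq\varnothing$, any $y\leq p$ makes the sum in~\eqref{eq:support} negative, so $y\notin X$.
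\end{proof}

\end{document}
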